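\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\G}{\mathbb G}
\newcommand{\OO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Cox}{Cox}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Cox Rings and Images of Exceptional Fano Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

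\begin{abstract}
We show that a normal complex projective variety $X$ is of Fano type if and only if it is the image of an exceptional, hence K-stable, klt Fano variety $Y$. If $X$ is $\Q$-factorial, $Y\to X$ can be taken to be a Mori fibre space whose Cox ring is a hypersurface over the Cox ring of $X$. Every variety of Fano type is also stably birational to an exceptional Fano variety of Picard number one.
\end{abstract}
\maketitle

\section{Introduction}

The Cox ring of a projective variety collects the sections of all its divisor classes in one graded ring, and its singularities reflect the positivity of the anticanonical class. A normal projective variety $X$ is of \emph{Fano type} if there is an effective $\Q$-divisor $\Delta$ such that $(X,\Delta)$ is log Fano, that is, klt with $-(K_X+\Delta)$ ample. It is a \emph{Fano variety} if we may take $\Delta=0$. A $\Q$-factorial variety of Fano type has a finitely generated Cox ring \cite{BCHM}. Brown \cite{Br} and Gongyo, Okawa, Sannai and Takagi \cite{GOST} proved that this ring has log terminal singularities, and the converse holds too \cite{GOST,KO}.

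Thus Cox rings single out the varieties of Fano type, and one may ask how much larger this class is than that of Fano varieties. We show that it is generated, by taking images, from the most stable Fano varieties alone. We work over $\C$.

\begin{definition}
Let $(X,\Delta)$ be a projective klt pair and $L$ a $\Q$-Cartier $\Q$-divisor. Set
\[
\alpha(X,\Delta;L)=\inf\{\lct(X,\Delta;G)\ :\ 0\le G\sim_\Q L\}.
\]
For a Fano variety $Y$ write $\alpha(Y)=\alpha(Y,0;-K_Y)$. We call $Y$ \emph{exceptional} if $(Y,G)$ is klt for every effective $G\sim_\Q-K_Y$.
\end{definition}

If $\alpha(Y)>1$, then $Y$ is exceptional, is K-stable \cite{OS}, and carries a weak K\"ahler--Einstein metric \cite{BBEGZ}. We write $\Cox(X)$ for the Cox ring graded by the whole class group, torsion included \cite{ADHL}.

\begin{theorem}\label{main}
Let $X$ be a normal projective variety and let $c\ge1$.
\begin{enumerate}
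\item $X$ is of Fano type if and only if there is a surjective morphism $f:Y\to X$ from a Fano variety $Y$ with $\alpha(Y)>c$.
\item If $X$ is $\Q$-factorial and of Fano type, we may choose $Y$ to be $\Q$-factorial with $\rho_Y=\rho_X+1$, and birational over $X$ to $X\times\PP^{2r}$ for some $r>0$. In particular $f$ is a Mori fibre space. Moreover
\[
\Cox(Y)\cong\frac{\Cox(X)[a_0,b_0,\ldots,a_r,b_r]}
{\bigl(s\,(a_0^{m_0}+b_0^{m_0})+\sum_{j=1}^r(a_j^{m_j}+b_j^{m_j})\bigr)}
\]
for a homogeneous element $s\in\Cox(X)$ and integers $m_j\ge2$.
\end{enumerate}
\end{theorem}

The ``if'' part of (1) is known: a normal projective image of a variety of Fano type is of Fano type. This is due to Prokhorov and Shokurov \cite{PS} for contractions and to Fujino and Gongyo \cite{FG} in general; see also \cite{GOST}. Theorem \ref{main} is a converse. Their conclusion cannot be improved by assuming that the source has no boundary, or is K\"ahler--Einstein, or is exceptional. By (2), every Cox ring covered by \cite{Br,GOST} in the log Fano case is the ring of invariants of a diagonalizable group acting on the Cox ring of an exceptional Fano variety.

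Our second theorem is birational. Krylov \cite{Kr} showed that a rationally connected variety need not be birational to one of Fano type. Within the class of Fano type, however, neither K-stability nor the Picard number restricts the stable birational type.

\begin{theorem}\label{mainrho}
Let $X$ be a variety of Fano type and let $c\ge1$. For some $N$, the product $X\times\PP^N$ is birational to a $\Q$-factorial Fano variety $Y'$ with $\rho_{Y'}=1$ and $\alpha(Y')>c$.
\end{theorem}

The varieties we construct are singular and of large dimension. Exceptional Fano varieties of a fixed dimension are bounded \cite{Bi1}, and the dimension of $Y$ in Theorem \ref{main} cannot be bounded in terms of that of $X$ (Example \ref{dimension}). The main question left open in \cite{GOST}, whether every variety of globally $F$-regular type is of Fano type as asked by Schwede and Smith \cite{SS}, is not settled here.

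Several ingredients come from earlier work. Brieskorn--Pham hypersurfaces whose reciprocal exponents sum to slightly more than $1$ were used by Boyer, Galicki and Koll\'ar \cite{BGK} to construct Einstein metrics, and our multiplicity estimate follows the method of Johnson and Koll\'ar \cite{JK}. Weighted hypersurfaces with very large $\alpha$-invariant appear in \cite{To,ELW}. The product inequality in Lemma \ref{product} is due to Viehweg \cite{Vi} and to Kov\'acs and Patakfalvi \cite{KP}; we include a proof. What is new is a degenerating family of such hypersurfaces which absorbs an arbitrary boundary on its base and has an exceptional Fano total space.

The idea of the proof is to put the equation $s$ of a multiple of $\Delta$ into one coefficient of a Brieskorn--Pham equation. The resulting variety $Y\to X$ satisfies
\[
-K_Y\sim_\Q\eps\xi-f^*(K_X+\Delta),
\]
where $\xi$ is relatively very ample and $\eps$ depends only on the exponents. We compare the discrepancies of $Y$ with those of the product of $(X,\Delta)$ and the general fibre. Both terms on the right can be made very small compared with these discrepancies, and this forces $\alpha(Y)$ to be large.

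Section \ref{fibre} treats the general fibre and the choice of exponents. In section \ref{mds} we construct $Y$ and compute its Cox ring. Section \ref{sing} contains the comparison of discrepancies and the proof of Theorem \ref{main}. In section \ref{rho1} we combine a variant of the construction with the theorem of \cite{Br,GOST} to prove Theorem \ref{mainrho}.

\section{The general fibre}\label{fibre}

We use three properties of $\alpha$. First, $\alpha(X,\Delta;tL)=\alpha(X,\Delta;L)/t$ for rational $t>0$. Second, $\alpha(X,\Delta;L)\ge\alpha(X,\Delta;L')$ if $L'-L$ is $\Q$-linearly equivalent to an effective divisor. Third, $\alpha(X,\Delta;L)>0$ if $L$ is ample \cite[Thm A]{BJ}.

Fix $k\in\{1,2\}$, an integer $r\ge3$, and integers $m_0,\ldots,m_r\ge2$. The case $k=2$ will give Theorem \ref{main}, and the case $k=1$ will give Theorem \ref{mainrho}. Put $n=2r+k$ and divide the coordinates of $\A^n$ into blocks $z_0,\ldots,z_r$. We set
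\[
z_j=(a_j,b_j),\qquad g_j=a_j^{m_j}+b_j^{m_j},
\]
except that $z_0=a_0$ and $g_0=a_0^{m_0}$ when $k=1$. Let
\begin{equation}\label{eps}
\eps=\frac{k}{m_0}+\sum_{j=1}^r\frac{2}{m_j}-1,\qquad M=\max_j m_j .
\end{equation}
We always assume $\eps>0$.

The group
\[
\Gamma=\{(t_0,\ldots,t_r)\in\G_m^{r+1}\ :\ t_0^{m_0}=\cdots=t_r^{m_r}\}
\]
acts on $\A^n$ by $z_j\mapsto t_jz_j$. Let $\chi$ be the character $t_j^{m_j}$, and let $\Gamma_0=\prod_j\mu_{m_j}$ be its kernel. The $\Gamma_0$-invariant polynomials are generated by the monomials of degree $m_j$ in a single block $z_j$. We call these the \emph{basic monomials}. They all have character $\chi$.

The hypersurface $\hat F=\{g_0+\cdots+g_r=0\}\subset\A^n$ is normal, irreducible, and smooth away from the origin. Let $F=(\hat F\setminus0)/\Gamma$. The basic monomials embed $F$ as a hyperplane section of a join of rational normal curves, where the curve of index $0$ is replaced by a point if $k=1$. Let $\xi_F$ be the hyperplane class. The general fibres of $F\dashrightarrow\PP^{k-1}\times(\PP^1)^r$ are hyperplanes in $\PP^r$, so $F$ is rational, of dimension $n-2$.

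The action of $\Gamma$ is free where all the blocks are nonzero. If $k=2$ it is therefore free in codimension one on $\hat F$, and we set $B_F=0$. If $k=1$ the only divisor with nontrivial inertia is $\{a_0=0\}$, and its inertia group is $\mu_{m_0}$. In this case we let $B_F$ be its image in $F$ with coefficient $1-1/m_0$.

\begin{proposition}\label{basecase}
The pair $(F,B_F)$ is klt, and $\alpha(F,B_F;\xi_F)\ge1/M^2$.
\end{proposition}

\begin{proof}
The map $\hat F\setminus0\to F$ is the finite quotient by $\Gamma_0$ followed by a $\G_m$-bundle, and $B_F$ is its branch divisor. By \cite[Prop 5.20]{KM}, for an effective $\Q$-Cartier divisor $G$ on $F$, the pair $(F,B_F+G)$ is klt or lc exactly when the pullback of $G$ to the smooth variety $\hat F\setminus0$ is klt or lc. In particular $(F,B_F)$ is klt.

Let $G\sim_\Q\xi_F$ be effective. For sufficiently divisible $d$, the pullback of $dG$ is cut out by a polynomial $h$ of character $\chi^d$. If the variables in $z_j$ are given weight $1/m_j$, then $h$ is homogeneous of weight $d$.

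Let $P\in\hat F\setminus0$, and choose a coordinate which is nonzero at $P$, say in the block $z_j$. Forgetting this coordinate gives a finite flat map $\hat F\to\A^{n-1}$ of degree $m_j$, which is \'etale at $P$. The norm of $h$ is a nonzero polynomial of weight $dm_j$, so its ordinary degree is at most $dM^2$. Since $h$ divides the pullback of its norm, the multiplicity of $h$ at $P$ is at most $dM^2$. On a smooth variety, an effective $\Q$-divisor of multiplicity at most $1$ everywhere is lc. Hence $(F,B_F+M^{-2}G)$ is lc.
\end{proof}

For this bound to be useful, $\eps$ must be much smaller than $1/M^2$.

\begin{lemma}\label{exponents}
Fix $k$ and $m_0>k$. There are choices of $r\ge3$ and $m_1,\ldots,m_r\ge2$ for which $\eps>0$ and $\eps M^2$ is arbitrarily small.
\end{lemma}

\begin{proof}
Let $p_1,\ldots,p_l$ be the first $l\ge3$ primes and let $P$ be their product. Choose integers $0<n_i<p_i$ with $n_iP/p_i\equiv1\pmod{p_i}$. Then $\sum n_iP/p_i\equiv1\pmod P$, so
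\[
\sum_{i=1}^l\frac{n_i}{p_i}=e+\frac1P
\]
for an integer $0\le e<l$. Put $u=m_0-k$. Let the list $m_1,\ldots,m_r$ consist of $un_i$ copies of $2m_0lp_i$ for each $i$, and $u(l-e)$ copies of $2m_0l$. Then
\[
\sum_{j=1}^r\frac2{m_j}=\frac{u}{m_0l}\Bigl(l+\frac1P\Bigr),
\qquad\text{so}\qquad
0<\eps=\frac{u}{m_0lP}\le2^{-l}.
\]
On the other hand $M=2m_0lp_l$ grows polynomially in $l$.
\end{proof}

\section{A Mori fibre space and its Cox ring}\label{mds}

Keep the notation of section \ref{fibre}. Let $X$ be a $\Q$-factorial projective klt variety, and let $D$ be an effective Cartier divisor cut out by $s\in H^0(X,\OO_X(D))$. We do not assume that $D$ is reduced.

Cover $X$ by affine open sets $U$ on which $D$ has an equation $s_U$, and set
\[
\hat Y_U=\{s_Ug_0+g_1+\cdots+g_r=0\}\subset U\times\A^n,
\qquad Y_U=\bigl(\hat Y_U\setminus(U\times0)\bigr)/\Gamma .
\]
The basic monomials embed $Y_U$ in a projective space over $U$. We glue the $Y_U$ by rescaling the basic monomials in $z_0$ by the units $s_U/s_{U'}$. The result is a closed subscheme
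\[
Y\subset\PP_X\bigl(\OO_X(D)^{\oplus N_0}\oplus\OO_X^{\oplus N_1}\bigr),\qquad f:Y\to X.
\]
Here $N_0$ is the number of basic monomials in $z_0$, $N_1$ is the number of the others, and $\PP_X(\mathcal E)=\mathbf{Proj}_X\operatorname{Sym}\mathcal E$. Let $\xi$ be the tautological class. The basic monomials in $z_0$ are sections of $\xi-f^*D$, and the others are sections of $\xi$. If $L$ is a $\Q$-divisor on $X$, then
\begin{equation}\label{ample}
L\text{ and }L+\eps D\text{ ample}\quad\Longrightarrow\quad\eps\xi+f^*L\text{ ample},
\end{equation}
because this holds on the ambient split projective bundle.

If $k=2$ we set $B=0$. If $k=1$ we set $B=(1-1/m_0)E$, where $E$ is the prime divisor $\{a_0=0\}$ on $Y$.

\begin{proposition}\label{normality}
\begin{enumerate}
\item $Y$ is a normal variety, and $f$ is flat with integral fibres.
\item Multiplying the basic monomials in $z_0$ by $s$ defines a birational map $\varphi:Y\dashrightarrow X\times F$ over $X$.
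\item $\Cl(Y)_\Q=f^*\Cl(X)_\Q\oplus\Q\xi$. In particular $Y$ is $\Q$-factorial and $\rho_Y=\rho_X+1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $X$ is klt it is Cohen--Macaulay, and so is the hypersurface $\hat Y_U$. The map $\hat Y_U\to U$ is smooth outside $\{z_1=\cdots=z_r=0\}$, which has codimension at least $2r-1$ in $\hat Y_U$. Thus $\hat Y_U$ is normal. Its equation is monic in $b_1$, so it is flat over $U$. Each fibre is isomorphic to $\hat F$ or to $\A^k\times\{g_1+\cdots+g_r=0\}$, and so is integral. These properties pass to the quotient by $\Gamma$, which proves (1).

For (2), the map $\varphi$ is an isomorphism over $X\setminus D$.

For (3), let $K=\C(X)$. The generic fibre $\hat Y_K$ is a weighted homogeneous hypersurface of dimension $n-1\ge4$ with an isolated singularity. A local complete intersection ring which is factorial in codimension at most three is factorial \cite[XI, Cor 3.14]{SGA2}. The class group of a positively graded normal domain over a field equals that of its local ring at the vertex. Hence the coordinate ring of $\hat Y_K$ is a UFD, and its units are $K^*$.

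The pullback to $\hat Y_K$ of a prime divisor of $Y_K$ is therefore cut out by a semi-invariant of $\Gamma$. Some power of it has character $\chi^d$ for some $d$, so $\Cl(Y_K)_\Q=\Q\xi$. By (1), every vertical prime divisor of $Y$ is the pullback of a prime divisor of $X$, and a rational function with vertical divisor lies in $K$. So there is an exact sequence
\begin{equation}\label{classes}
0\to\Cl(X)\xrightarrow{f^*}\Cl(Y)\to\Cl(Y_K)\to0,
\end{equation}
and (3) follows.
\end{proof}

\begin{theorem}\label{cox}
Suppose that $k=2$ and that $\Cl(X)$ is finitely generated. Then
\[
\Cox(Y)\cong\Cox(X)[a_0,b_0,\ldots,a_r,b_r]/(sg_0+g_1+\cdots+g_r).
\]
\end{theorem}

\begin{proof}
The group $\Gamma$ acts freely in codimension one on the factorial variety $\hat Y_K$, whose units are constant. Hence $\Cl(Y_K)$ is the character group of $\Gamma$. Let $A_j$ be the divisor $\{a_j=0\}$ on $Y$. Its class restricts to the character $t_j$, and on $Y$ we have
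\[
m_0A_0\sim\xi-f^*D,\qquad m_jA_j\sim\xi\quad(j\ge1).
\]
By \eqref{classes}, each class on $Y$ is uniquely of the form
\begin{equation}\label{degree}
f^*L+d\xi+\sum_j e_jA_j,\qquad L\in\Cl(X),\quad d\in\Z,\quad 0\le e_j<m_j.
\end{equation}

The ratios $b_j/a_j$ are rational functions on $Y$, so $a_j$ and $b_j$ define elements of $\Cox(Y)$ of degree $A_j$. We scale them so that their monomials of degree $m_j$ are the sections introduced above. Together with $f^*$, they define a graded homomorphism from the ring in the statement to $\Cox(Y)$. We check that it is bijective in the degree \eqref{degree}.

The sections of $d\xi+\sum e_jA_j$ over $Y_U$ are the regular functions on $\hat Y_U$ of character $\chi^d\prod t_j^{e_j}$. They form a free $\OO(U)$-module. A basis is given by the monomials $\nu$ of this character in which the exponent of $b_1$ is less than $m_1$. Write the degree of $\nu$ in $z_0$ as $e_0+i(\nu)m_0$. By the gluing rule, $\nu$ spans a copy of $\OO_X(i(\nu)D)$ in the direct image. Since $f$ is flat, we may compute sections over the smooth locus of $X$, where $L$ is Cartier. This gives
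\[
H^0\Bigl(Y,f^*L+d\xi+\sum e_jA_j\Bigr)=\bigoplus_\nu H^0\bigl(X,L+i(\nu)D\bigr)\cdot\nu .
\]
As the relation is monic in $b_1$, the right side is also the piece of degree \eqref{degree} of the ring in the statement.
\end{proof}

\section{Singularities}\label{sing}

We keep the notation of section \ref{mds}, and put
\[
\Delta=\frac{k}{m_0}D .
\]

\begin{theorem}\label{estimate}
Suppose that $(X,\Delta)$ is klt. Then $(Y,B)$ is klt,
\[
-(K_Y+B)\sim_\Q\eps\xi-f^*(K_X+\Delta),
\]
and
\[
\alpha\bigl(Y,B;-(K_Y+B)\bigr)\ \ge\
\min\Bigl\{\alpha\bigl(X,\Delta;-(K_X+\Delta)+\eps D\bigr),\ \frac1{\eps M^2}\Bigr\}.
\]
\end{theorem}

We prove this by transporting the problem to $X\times F$. Divisors on $X$ or $F$ and their pullbacks to $X\times F$ are denoted by the same letter. Let $W$ be a smooth projective variety with birational morphisms
\[
p:W\to Y,\qquad q:W\to X\times F,\qquad q=\varphi\circ p,
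\]
and let $D_W$ be the pullback of $D$ to $W$.

\begin{lemma}\label{compare}
We have $K_Y+B\sim_\Q f^*(K_X+\Delta)-\eps\xi$. Moreover there is a divisor $Z$ on $W$ with $0\le Z\le D_W$ such that $p^*\xi\sim q^*\xi_F+Z$ and, for compatible canonical divisors,
\begin{equation}\label{crepant}
p^*(K_Y+B)=q^*(K_{X\times F}+\Delta+B_F)-\eps Z .
\end{equation}
\end{lemma}

\begin{proof}
The map $Y\dashrightarrow F$ is given by the subsystem of $|\xi|$ spanned by the basic monomials in $z_1,\ldots,z_r$ and by $s$ times those in $z_0$. The basic monomials have no common zero on $Y$, so the base ideal of this system contains $\OO_Y(-f^*D)$. Since $q$ is a morphism, the base ideal pulls back to $\OO_W(-Z)$ for a divisor $Z$ with $0\le Z\le D_W$. Let $H\in|\xi|$ and $H_F\in|\xi_F|$ be the divisors cut out by $a_1^{m_1}$. Then
\begin{equation}\label{hyperplanes}
p^*H=q^*H_F+Z .
\end{equation}

Choose $N$ divisible by all the $m_j$ and by the Cartier index of $K_X$, and let $\sigma$ be a nonzero rational $N$-canonical form on $X$. Write $dz$ for the standard volume form on $\A^n$, and consider the residues
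\[
\omega_F=\operatorname{Res}\frac{dz}{g_0+g_1+\cdots+g_r},\qquad
\omega_U=\operatorname{Res}\frac{dz}{s_Ug_0+g_1+\cdots+g_r}.
\]
The first generates the canonical sheaf of $\hat F\setminus0$. The second generates the relative canonical sheaf of $\hat Y_U\to U$ on the smooth locus of this map, whose complement has codimension at least two.

Both residues have character $t_0^kt_1^2\cdots t_r^2\chi^{-1}$. By \eqref{eps}, their $N$th powers have character $\chi^{N\eps}$. Hence the $N$-canonical forms
\[
a_1^{-m_1N\eps}\,\sigma\otimes\omega_F^{N}\qquad\text{and}\qquad
a_1^{-m_1N\eps}\,\sigma\otimes\omega_U^{N}
\]
are $\Gamma$-invariant. Contract each of their $N$ factors with the Euler field of weights $1/m_j$. They then descend to rational $N$-canonical forms $\Omega$ on $X\times F$ and $\Omega_U$ on $Y_U$. The Hurwitz formula for the quotient by $\Gamma_0$ gives
\begin{align*}
\Div\Omega+NB_F&=\Div\sigma-N\eps H_F,\\
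\Div\Omega_U+NB&=f^*\Div\sigma-N\eps H .
\end{align*}

Over $U\setminus D$, after adjoining an $m_0$th root of $s_U$, the map $\varphi$ lifts to the $\Gamma$-equivariant map $z_0\mapsto s_U^{1/m_0}z_0$. This map pulls the relative form $\omega_F$ back to $s_U^{k/m_0}\omega_U$. Therefore $\varphi^*\Omega=s_U^{Nk/m_0}\Omega_U$.

Now use $\frac1N\Div\Omega$ as the canonical divisor on every birational model. The formulas above become
\begin{align*}
K_{X\times F}+\Delta+B_F&=\tfrac1N\Div\sigma+\Delta-\eps H_F,\\
K_Y+B&=f^*\bigl(\tfrac1N\Div\sigma+\Delta\bigr)-\eps H .
\end{align*}
The second line is the first assertion. Pulling both lines back to $W$ and using \eqref{hyperplanes} gives \eqref{crepant}.
\end{proof}

\begin{lemma}[cf.\ \cite{Vi,KP}]\label{product}
Let $(X,\Delta)$ and $(F,B_F)$ be projective klt pairs, with $\Q$-Cartier $\Q$-divisors $L$ on $X$ and $L'$ on $F$. Then $(X\times F,\Delta+B_F)$ is klt and
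\[
\alpha(X\times F,\Delta+B_F;L+L')\ge\min\{\alpha(X,\Delta;L),\ \alpha(F,B_F;L')\}.
\]
\end{lemma}

\begin{proof}
The first claim is seen on a product of log resolutions. Take rational numbers $0<c<c'$ below the minimum, and let $G\sim_\Q L+L'$ be effective. For some $d$, the divisor $dG$ is cut out by a section $\sum u_i\otimes v_i$, where the $u_i\in H^0(X,dL)$ are linearly independent and the $v_i\in H^0(F,dL')$ are nonzero.

Let $\mu:\tilde F\to F$ be a log resolution of $(F,B_F)$ and of the base ideal of the $v_i$. Let $dT$ be the fixed divisor of the $\mu^*v_i$, and write $K_{\tilde F}+\tilde B=\mu^*(K_F+B_F)$. Since $dT\le\mu^*\Div v_1$, the coefficients of the simple normal crossing divisor $\tilde B+cT$ are less than $1$. The pullback of $G$ to $X\times\tilde F$ is $G'+T$ with $G'$ effective. By the independence of the $u_i$, the support of $G'$ contains no fibre $X\times\{y\}$. The restriction of $G'$ to each such fibre is $\Q$-linearly equivalent to $L$.

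Fix $y\in\tilde F$. Choose local coordinates at $y$ such that the sum $S$ of the coordinate hyperplanes contains the support of $\tilde B+cT$ near $y$. The pair $(X,\Delta+c'G'|_{X\times\{y\}})$ is lc. Applying inversion of adjunction \cite{Ka} to the coordinate hyperplanes one at a time, we find that $(X\times\tilde F,\Delta+c'G'+S)$ is lc near $X\times\{y\}$. Since $(X\times\tilde F,\Delta)$ is klt, the boundary $\Delta+t(c'G'+S)$ is klt there for all $0\le t<1$. For $t$ close to $1$ it is at least $\Delta+cG'+\tilde B+cT$. As $y$ was arbitrary, $(X\times F,\Delta+B_F+cG)$ is klt.
\end{proof}

\begin{proof}[Proof of Theorem \ref{estimate}]
The formula for $K_Y+B$ is part of Lemma \ref{compare}. Since $Z\ge0$, equation \eqref{crepant} shows that every log discrepancy of $(Y,B)$ is at least the corresponding one of the klt pair $(X\times F,\Delta+B_F)$. Thus $(Y,B)$ is klt.

Put $L=-(K_X+\Delta)+\eps D$, and let $G\sim_\Q-(K_Y+B)$ be effective. By Lemma \ref{compare}, the divisor $p^*G+\eps(D_W-Z)$ is effective and $\Q$-linearly equivalent to $q^*(L+\eps\xi_F)$. Since $q$ is birational and $X\times F$ is normal, it equals $q^*G'$ for some effective $G'\sim_\Q L+\eps\xi_F$. In particular $p^*G\le q^*G'$, and hence
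\[
\lct(Y,B;G)\ \ge\ \lct(X\times F,\Delta+B_F;G').
\]
By Lemma \ref{product}, the right side is at least the minimum of $\alpha(X,\Delta;L)$ and $\alpha(F,B_F;\eps\xi_F)$. The latter is at least $1/(\eps M^2)$ by Proposition \ref{basecase}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The ``if'' part of (1) is the theorem of \cite{FG} quoted in the introduction. A variety of Fano type has a small $\Q$-factorialization \cite{BCHM}, which is again of Fano type. So it suffices to construct $Y$ as in (2).

Let $(X,\Delta_0)$ be a $\Q$-factorial log Fano pair. Choose an effective ample $\Q$-divisor $A\sim_\Q-(K_X+\Delta_0)$ such that $(X,\Delta_0+A)$ is klt, and let
\[
\alpha_0=\alpha(X,\Delta_0+A;A)>0 .
\]
We make three choices, in this order.
\begin{enumerate}
\item Choose a rational number $0<\eta<\min\{1,\alpha_0/(2c)\}$, and set $\Delta=\Delta_0+(1-\eta)A$. Then $(X,\Delta)$ is klt and $-(K_X+\Delta)\sim_\Q\eta A$.
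\item Take $k=2$, and choose $m_0>2$ such that $D=m_0\Delta/2$ is Cartier.
\item By Lemma \ref{exponents}, choose $m_1,\ldots,m_r$ such that $\eps M^2<1/c$ and both $\eta A+\eps D$ and $\eta A-\eps D$ are ample.
\end{enumerate}
Construct $Y$ from these data. Here $B=0$, so by Theorem \ref{estimate} the variety $Y$ is klt and $-K_Y\sim_\Q\eps\xi+\eta f^*A$. This class is ample by \eqref{ample}. Furthermore
\[
\alpha(X,\Delta;\eta A+\eps D)\ \ge\ \alpha(X,\Delta;2\eta A)\ \ge\ \frac{\alpha_0}{2\eta}\ >\ c,
\]
so Theorem \ref{estimate} gives $\alpha(Y)>c$. The remaining assertions follow from Proposition \ref{normality}, the rationality of $F$, and Theorem \ref{cox}, which applies because the class group of a variety of Fano type is finitely generated.
\end{proof}

\begin{example}
If we only want $Y$ to be Fano, small exponents may suffice. Let $X$ be the Hirzebruch surface $\mathbb F_2$, which is not Fano. Its Cox ring is $\C[x_0,x_1,y,s]$, where $s$ cuts out the negative section $C$. Take $k=2$, $D=C$ and $(m_0,m_1,m_2,m_3)=(4,11,11,11)$. Then $\Delta=\frac12C$ and $\eps=\frac1{22}$. The classes $-K_X-\frac12C$ and $-K_X-\frac12C+\frac1{22}C$ are ample. So $Y$ is a Fano eightfold of Picard number $3$ with a Mori fibration onto $\mathbb F_2$, and its Cox ring is the hypersurface
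\[
s(a_0^4+b_0^4)+a_1^{11}+b_1^{11}+a_2^{11}+b_2^{11}+a_3^{11}+b_3^{11}=0
\]
in $\A^{12}$.
\end{example}

\begin{example}\label{dimension}
Let $Y\to\mathbb F_e$ be a contraction from an exceptional Fano variety of dimension $d$. We claim that $e$ is bounded in terms of $d$.

Such $Y$ form a bounded family \cite[Thm 1.3]{Bi1}. So for a general $G\sim_\Q-K_Y$, the log discrepancies of $(Y,G)$ are bounded below by a positive constant depending only on $d$. By \cite[Thm 1.1]{Bi2}, the canonical bundle formula then gives $K_{\mathbb F_e}+B'+M'\sim_\Q0$, where $M'$ is nef and $B'$ is effective with coefficients at most $1-\delta$, for some $\delta=\delta(d)>0$. Intersecting with the negative section shows that its coefficient in $B'$ is at least $1-2/e$. Hence $e\le2/\delta$. The dimension of $Y$ in Theorem \ref{main}(2) must therefore tend to infinity even among smooth toric surfaces.
\end{example}

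\section{Picard number one}\label{rho1}

We first use the singularities of the Cox ring to reduce to Picard number one.

\begin{lemma}\label{reduce}
Every variety $X$ of Fano type is stably birational to a Fano variety $V$ with $\dim V\ge\max\{1,\dim X\}$ and $\Cl(V)_\Q\cong\Q$. More precisely, $V$ is birational to the product of $X$ and a projective space.
\end{lemma}

\begin{proof}
If $X$ is a point take $V=\PP^1$. Otherwise we may assume that $X$ is $\Q$-factorial. Let $D_1,\ldots,D_\rho$ be a basis of $\Cl(X)$ modulo torsion, and let
\[
R=\bigoplus_{e\in\Z^\rho}H^0\Bigl(X,\sum e_iD_i\Bigr).
\]
This ring is finitely generated \cite{BCHM} and has klt singularities \cite{Br,GOST}. Its class group is $\Cl(X)/\langle D_1,\ldots,D_\rho\rangle$ \cite{EKW}, which is finite.

The effective cone of $X$ is strictly convex, so some primitive linear form on $\Z^\rho$ gives $R$ a positive grading with $R_0=\C$. Let $V=\Proj R$. The fraction field of $R$ is $\C(X)(t_1,\ldots,t_\rho)$, so $V$ is birational to $X\times\PP^{\rho-1}$. Since $\Cl(R)$ is finite, a multiple of each prime divisor on $V$ is cut out by a homogeneous element of $R$. Thus $V$ is $\Q$-factorial and $\Cl(V)_\Q\cong\Q$.

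The $\Proj$ of a positively graded klt ring is log Fano with respect to the branch divisor of the $\G_m$-action \cite[Prop 42]{Ko}. Every effective divisor on $V$ is nef and $\Q$-Cartier, so we may drop this boundary. Hence $V$ is Fano.
\end{proof}

The construction with $k=2$ raises the Picard number by one. With $k=1$ it does the same, but it also produces a divisor which can be contracted.

\begin{proof}[Proof of Theorem \ref{mainrho}]
By Lemma \ref{reduce} we may assume that $X$ is a Fano variety of positive dimension with $\Cl(X)_\Q\cong\Q$. Choose $m_0\ge2$ such that $-m_0K_X$ is a very ample Cartier divisor, and let $D\in|-m_0K_X|$ be general. Take $k=1$, so that $\Delta=D/m_0$. Then $(X,\Delta)$ is klt and $K_X+\Delta\sim_\Q0$.

By Lemma \ref{exponents}, choose $m_1,\ldots,m_r$ with
\[
\eps M^2<\frac1c,\qquad\eps<\frac{\alpha(X,\Delta;D)}{c},
\]
and construct $(Y,B)$, where $B=(1-1/m_0)E$. By Theorem \ref{estimate} this pair is klt, and
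\[
-(K_Y+B)\sim_\Q\eps\xi,\qquad\alpha(Y,B;\eps\xi)>c .
\]

Since $D$ is very ample, $\xi$ is base point free. Let $\pi:Y\to Y'$ be the contraction it defines, so that $Y'$ is normal and $\xi=\pi^*\xi'$ for an ample Cartier divisor $\xi'$. We have
\begin{equation}\label{exceptional}
m_0E\sim\xi-f^*D .
\end{equation}
A curve $C$ with $\xi\cdot C=0$ is not contained in a fibre of $f$, so $f^*D\cdot C>0$. By \eqref{exceptional} we get $E\cdot C<0$, and $C$ lies in $E$. Thus $\pi$ is birational and is an isomorphism outside $E$.

The equation of $Y$ restricts on $E$ to $g_1+\cdots+g_r=0$, which does not involve $s$. So $E\cong X\times F'$ for a projective variety $F'$, and $\xi|_E$ is pulled back from $F'$. Since $\dim X>0$, the map $\pi$ contracts $E$.

It follows that $\pi_*B=0$ and $-K_{Y'}\sim_\Q\eps\xi'$. Since $K_Y+B$ is $\Q$-linearly equivalent to a pullback from $Y'$, we have $K_Y+B=\pi^*K_{Y'}$. Therefore $Y'$ is a Fano variety and
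\[
\alpha(Y')=\alpha(Y,B;\eps\xi)>c .
\]

By Proposition \ref{normality}(3), the space $\Cl(Y)_\Q$ is spanned by $\xi$ and $f^*D$. By \eqref{exceptional}, the space $\Cl(Y')_\Q$ is then spanned by $\xi'$. Hence $Y'$ is $\Q$-factorial with $\rho_{Y'}=1$. Finally, $Y'$ is birational to $X\times F$ by Proposition \ref{normality}(2), and $F$ is rational.
\end{proof}

\end{document}
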